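\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Mb}{\overline{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\centerline{\bf MURPHY'S LAW FOR STABLE MAPS OF FIXED GENUS}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

ABSTRACT. We prove that Murphy's law fails for spaces of stable maps whenever the genus and the dimension of the target are bounded: even rational surface singularities of large multiplicity do not occur. On the other hand, in every genus, all singularities defined over $\ZZ$ by equations in $m$ variables occur for the single target $\Mb_{0,8m+69}$. The linear growth in $m$ is optimal.

\bigskip

\centerline{\bf 0. Introduction: Stable Maps and Their Singularities}

\medskip

{\bf 0.1. Background.} Let $X$ be a smooth projective variety. We denote by $\Mb_{g,\Sigma}(X,\beta)$ the stack of stable maps to $X$ of genus $g$ and class $\beta$, with points labeled by a finite set $\Sigma$.

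\smallskip

For $g=0$ and homogeneous $X$ this stack is smooth ([FuPa]). For $g=1$ and $X=\PP^n$ it is singular, but its local equations are simple and completely known ([VaZ], [HuL]).

\smallskip

At the other extreme, R.~Vakil [Va] proved that every singularity of finite type over $\ZZ$ occurs, up to smooth factors, on some $\Mb_{g,\emptyset}(\PP^n,d)$. A collection of moduli spaces with this property is said to satisfy {\it Murphy's law}. In his theorem the genus and the target both grow with the singularity.

\smallskip

Gromov--Witten theory, however, fixes the target and the genus and varies $\beta$ and $\Sigma$. Already in genus zero, the obstruction spaces for one target can have unbounded dimension, and the source curves can have any number of components. So the following question remains.

\medskip

{\bf 0.1.1. Question.} {\it Can Murphy's law hold for stable maps of a fixed genus to a fixed target? If not, how much of it survives?}

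\medskip

{\bf 0.2. Results of this paper.} Our first result answers the first half negatively, for all targets and all genera: see Theorem 2.4. For example, let $\dim X=n$ and $g=0$, in characteristic $\ne 2$. Then the singularity
$$
\mathrm{Spec}\ k[x_1,\dots ,x_m]/(x_1,\dots ,x_m)^2
\eqno(0.1)
$$
does not occur for $m>3n+8$, and no rational surface singularity of multiplicity $>3n+15$ occurs. We assume nothing about the class of the map or the shape of its source.

\smallskip

The second result says that the law survives entirely in each bounded embedding dimension: see Theorem 4.6. If $|S|\ge 8m+69$, then every singularity of every closed subscheme of $\mathbf{A}^m_{\ZZ}$ occurs on a space of stable maps to $\Mb_{0,S}$, of any prescribed genus. The number of equations, their degrees and their coefficients are unrestricted.

\smallskip

Hence the least dimension of a target that realizes all singularities in $m$ variables, in a given genus, is bounded above and below by increasing linear functions of $m$.

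\medskip

{\bf 0.3. Methods and earlier work.} The negative result comes from an identity satisfied by the quadratic obstructions: a function on the source curve can be moved from one argument to the other. For smooth rational curves on threefolds, a structure of this kind is visible in the explicit equations of S.~Katz [Kat] and F.~Ferrari [Fe]. We prove such an identity for nodal curves and combine it with a cutting argument on the dual graph.

\smallskip

The positive result has three known sources.

\smallskip

(i) Encoding arithmetic by projective configurations goes back to von Staudt, and is the basis of the universality theorems [Mn], [LeVa].

(ii) Plane configurations were used to construct special curves in $\Mb_{0,S}$ by A.-M.~Castravet and J.~Tevelev [CT].

(iii) Yu.~Manin and M.~Smirnov [MaSm] determined the spaces of stable maps to $\Mb_{0,S}$ for boundary classes. There, negative degree on boundary divisors confines a curve to a stratum, and the curve is constant along one factor of this stratum.

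\smallskip

In the usual universality constructions, the configuration grows with the equations. We use curves confined as in (iii) to carry a configuration of fixed size from one component of the source to the next. Only the length of the source then grows.

\bigskip

\centerline{\bf 1. Singularity types and quadratic obstructions}

\medskip

{\bf 1.1. Singularity types.} Following [Va], consider the equivalence relation on pointed schemes generated by smooth pointed morphisms. Its classes are called {\it singularity types}. The definition extends to algebraic stacks by means of smooth charts.

\smallskip

In sections 1 and 2 we work over an algebraically closed field $k$ of characteristic $\ne 2$, with $k$--points. Quadratic forms are identified with symmetric bilinear forms.

\medskip

{\bf 1.2. Two invariants.} Write the complete local ring of $(M,x)$ as $k[[T^*]]/I$, where $T$ is the tangent space. Let $Q\subset \mathrm{Sym}^2\,T^*$ be the space of quadratic parts of elements of $I$. Put
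$$
V:=T/\{v\ |\ q(v,\cdot )=0 \text{ for all } q\in Q\}.
\eqno(1.1)
$$
A smooth morphism only adds free variables. Therefore the pair $(V,Q)$ depends only on the singularity type.

\smallskip

Put $\rho :=\dim V$. Let $e$ be the least codimension of a subspace $V'\subset V$ such that the restriction map $Q\to \mathrm{Sym}^2\,V'^*$ is surjective.

\medskip

{\bf 1.3. Examples.} (i) For the singularity (0.1), $\rho=m$ and $e=0$.

\smallskip

(ii) A rational surface singularity of multiplicity $\mu$ is Cohen--Macaulay and has embedding dimension $\mu+1$ ([Ar]). Its quotient by two general elements of the maximal ideal has length $\mu$ and embedding dimension $\mu-1$, so it is of the form (0.1). Thus $T$ has a subspace of codimension two on which $Q$ induces all quadratic forms. This subspace embeds into $V$, and we get
$$
e\le 2,\qquad \rho-e\ge \mu-1 .
\eqno(1.2)
$$

\medskip

{\bf 1.4. Setup.} Let $f:C\to X$ be a stable map of genus $g$, possibly with labeled points, and let $n=\dim X$. Choose a closed embedding $i:C\to\PP^3$ with $H^1(C,i^*\cO(1))=0$. It is obtained by general projection from an embedding of high degree. Using $(f,i)$, we regard $C$ as a local complete intersection in $Y:=X\times\PP^3$. Its normal bundle $N$ has rank
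$$
r:=n+2 .
$$

The Euler sequence gives $H^1(C,i^*\mathcal{T}_{\PP^3})=0$. Hence the Hilbert scheme of $Y$ is smooth at $[C]$ over the stack of all maps from unlabeled prestable curves to $X$. The stack of stable maps is smooth over the same stack. We may therefore compute $(V,Q)$ on the Hilbert scheme. In particular, $V$ is a quotient of $H^0(C,N)$.

\smallskip

By a {\it pencil} we mean a line bundle $\cL$ on $C$ with $H^1(C,\cL)=0$, together with two sections $s,t$ that generate it.

\medskip

{\bf 1.5. Proposition.} {\it For any pencil, any $a,b\in H^0(C,N\otimes\cL^{-1})$ and any $q\in Q$,}
$$
q(sa,tb)=q(ta,sb).
\eqno(1.3)
$$

{\bf Proof.} Let $C'\subset Y\times\PP^1$ be the graph of $(s:t)$, and $\mathcal{I}$ its ideal. Now $\cL,s,t$ extend to the ambient variety, as $\cO_{\PP^1}(1)$ and its coordinate sections. The normal bundle of $C'$ fits into the exact sequence
$$
0\to\cL^{2}\to N'\to N\to 0 .
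$$
Since $H^1(\cL)=0$, we can lift $a,b$ to sections of $N'\otimes\cL^{-1}$, that is, to homomorphisms $a',b':\mathcal{I}\to\cL^{-1}$.

\smallskip

Let $\Lambda$ be the quotient of $k[\varepsilon_1,\dots,\varepsilon_4]$ by the ideal
$$
(\varepsilon_1,\varepsilon_2)^2+(\varepsilon_3,\varepsilon_4)^2+
(\varepsilon_1\varepsilon_3,\ \varepsilon_2\varepsilon_4,\
\varepsilon_1\varepsilon_4+\varepsilon_2\varepsilon_3).
$$
The square of its maximal ideal is spanned by $\varepsilon_1\varepsilon_4\ne 0$, and the cube is zero. The sections $\xi:=\varepsilon_1s+\varepsilon_2t$ and $\eta:=\varepsilon_3s+\varepsilon_4t$ satisfy
$$
\xi^2=\xi\eta=\eta^2=0 .
\eqno(1.4)
$$

Locally on $Y\times\PP^1$, trivialize $\cO(1)$ and choose a regular sequence $(h_j)$ generating $\mathcal{I}$. Choose also functions $a_j,b_j$ lifting $a'(h_j),b'(h_j)$. Consider the ideal generated over $\Lambda$ by the elements
$$
h_j-\xi a_j-\eta b_j .
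$$
By (1.4) it contains $\xi\mathcal{I}$ and $\eta\mathcal{I}$. It therefore depends neither on the lifts nor on the generators, and these local ideals glue. The resulting subscheme is flat over $\Lambda$, because it is defined by lifts of a regular sequence.

\smallskip

Its projection to $Y\times\mathrm{Spec}\,\Lambda$ is a closed embedding, since this holds over $k$. We have constructed a $\Lambda$--point of the Hilbert scheme of $Y$, with linear part
$$
\varepsilon_1\,sa+\varepsilon_2\,ta+\varepsilon_3\,sb+\varepsilon_4\,tb .
$$
Substituting this point into an equation with quadratic part $q$, we obtain
$$
2\,\big(q(sa,tb)-q(ta,sb)\big)\,\varepsilon_1\varepsilon_4=0 .
$$
This proves (1.3).

\medskip

{\bf 1.5.1. Corollary.} {\it For any pencil there is a non--trivial linear combination $\sigma$ of $s,t$ such that the image of $\sigma\cdot H^0(N\otimes\cL^{-1})$ in $V$ has dimension at most $2e+1$.}

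\smallskip

{\bf Proof.} Choose $V'\subset V$ of codimension $e$ as in 1.2. Let $W\subset H^0(N\otimes\cL^{-1})$ consist of those $a$ for which both $sa$ and $ta$ map into $V'$. It has codimension $\le 2e$. Denote by $\bar s,\bar t:W\to V'$ the two induced maps. By (1.3) and the choice of $V'$,
$$
\bar s(a)\,\bar t(b)=\bar t(a)\,\bar s(b),\qquad a,b\in W,
\eqno(1.5)
$$
in the polynomial ring $\mathrm{Sym}\,V'$.

\smallskip

If $\bar s$ has rank $\le 1$, take $\sigma=s$. Otherwise choose $a,b$ with $\bar s(a),\bar s(b)$ linearly independent. Unique factorization gives $\bar t(a)=\lambda\bar s(a)$ for some $\lambda\in k$. Applying (1.5) to this $a$ and all $b$, we find $\bar t=\lambda\bar s$. Now take $\sigma=t-\lambda s$.

\bigskip

\centerline{\bf 2. Targets of bounded dimension}

\medskip

{\bf 2.1. Notation.} We keep the setup of 1.4. A {\it subcurve} is a union of irreducible components of $C$. For a subcurve $C_1$, consider the sections of $N$ that vanish on all components outside $C_1$. Let $w(C_1)$ be the dimension of their image in $V$.

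\smallskip

The function $w$ is monotone, and $w(C)=\rho$. If $C_1,C_2$ have no common components and meet in $j$ nodes, then
$$
w(C_1\cup C_2)\le w(C_1)+w(C_2)+rj .
\eqno(2.1)
$$
Indeed, vanishing at these nodes imposes at most $rj$ conditions, and a section that satisfies them splits into two summands.

\smallskip

Call a non--empty set $U$ of components of $C$ a {\it cut} if the remaining components form a disjoint union of trees of smooth rational curves. These trees, if there are any, are the {\it pieces} of the cut.

\medskip

{\bf 2.2. Lemma.} {\it For any cut $U$ there is a pencil of degree $(g+1)|U|$ such that $t/s$ is non--constant on each component in $U$, and takes pairwise distinct constant values on the pieces.}

\smallskip

{\bf Proof.} Choose one smooth point of $C$ on each piece. Let $D$ consist of $g+1$ general points on each component in $U$. Put $\cL=\cO(D)$, and let $s$ be its canonical section.

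\smallskip

Let $x,y$ be the chosen points on two different pieces. Suppose that a section of $\omega_C$, or of $\omega_C(x+y)$, vanishes on all components in $U$. On each piece it then induces a section of the dualizing sheaf of this piece with at most one simple pole. Hence it is zero.

\smallskip

These two spaces of sections have dimensions $g$ and $g+1$. Since $D$ is general, Serre duality gives
$$
H^1(\cL(-p))=0\ \text{ for all } p\in D,\qquad H^1(\cL(-x-y))=0 .
$$
So $H^1(\cL)=0$, and a general section $t$ vanishes nowhere on $D$ and gives distinct values of $t/s$ at the chosen points. This function has poles on each component in $U$ and none on the pieces, which proves the lemma.

\medskip

{\bf 2.3. Proposition.} {\it For any cut $U$ there is a subcurve $C_U$, equal either to $C$ or to the closure of the complement of one piece, such that}
$$
w(C_U)\le 2e+1+r(g+1)|U| .
\eqno(2.2)
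$$

{\bf Proof.} Apply 1.5.1 to the pencil of 2.2. The section $\sigma$ vanishes identically on at most one piece, and on no other component. Let $C_U$ be the union of the components on which it is not identically zero. Let $\Gamma\subset C_U$ be the divisor of nodes where $C_U$ meets the omitted piece.

\smallskip

The sections defining $w(C_U)$ form the space $H^0(C_U,N(-\Gamma))$. The zero scheme of $\sigma$ on $C_U$ has length $\deg\cL$. Hence the subspace
$$
\sigma\cdot H^0(C_U,N(-\Gamma)\otimes\cL^{-1})
$$
has codimension at most $r\deg\cL$. Extension by zero shows that this subspace lies in $\sigma\cdot H^0(C,N\otimes\cL^{-1})$. So its image in $V$ has dimension $\le 2e+1$, and (2.2) follows.

\medskip

We can now answer the first half of Question 0.1.1.

\medskip

{\bf 2.4. Theorem.} {\it Let $X$ be a smooth projective variety of dimension $n$. At every point of every stack $\Mb_{g,\Sigma}(X,\beta)$,
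$$
\rho\le 6e+4(n+2)(g+1)^2+3 .
\eqno(2.3)
$$
For $g=0$, moreover,
$$
\rho\le 4e+3n+8 .
\eqno(2.4)
$$
Consequently, if $n$ and $g$ are bounded, then the singularities (0.1) with large $m$, and all rational surface singularities of large multiplicity, occur on none of these stacks.}

\smallskip

{\bf Proof.} Put $c:=2e+1+r(g+1)^2$, and call a subcurve {\it light} if $w\le c$ on it. By 2.3, $C_U$ is light for any cut with $|U|\le g+1$. We may assume that $C$ itself is not light.

\smallskip

{\it Genus zero.} Each single component $v$ is a cut. It selects one of its nodes, namely the one leading to the piece omitted from $C_{\{v\}}$. The side of this node that contains $v$ is light.

A tree has more vertices than edges, so some node is selected from both sides. By (2.1), $\rho\le 2c+r$. This is (2.4), which implies (2.3) for $g=0$.

\smallskip

{\it Positive genus.} Remove successively components that have positive arithmetic genus or lie on a cycle of the remaining dual graph. Each removal lowers $h^1(\cO)$. We arrive at a cut $U_0$ with $|U_0|\le g$.

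Let $E$ be the piece omitted from $C_0:=C_{U_0}$, and let $j$ be the number of nodes in $C_0\cap E$. Every connected component of $C_0$ contains a member of $U_0$, and
$$
g=h^1(\cO_{C_0})+j-h^0(\cO_{C_0}).
$$
Therefore $j\le 2g$.

For each component $v$ of $E$, consider the cut $U_0\cup\{v\}$. If for some $v$ the omitted piece lies outside $E$, then $E$ is light. Otherwise each $v$ selects a node of $E$ lying on $v$, such that the side of $E$ containing $v$ is light. As above, some node is then selected twice. In either case $w(E)\le 2c+r$. Finally, (2.1) gives
$$
\rho\le w(C_0)+w(E)+2gr\le 3c+(2g+1)r,
$$
and (2.3) follows.

\smallskip

The last assertion results from the Examples 1.3.

\bigskip

\centerline{\bf 3. Two kinds of curves in $\Mb_{0,S}$}

\medskip

From now on the base is $\ZZ$. Stacks of stable maps over $\ZZ$ are algebraic: see [AbO].

\medskip

{\bf 3.1. Boundary divisors and Kapranov's morphism.} We recall the facts that we need. A subset $J\subset S$ with $2\le|J|\le|S|-2$ defines a boundary divisor
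$$
D_J=\Mb_{0,J\sqcup\{*\}}\times\Mb_{0,(S\setminus J)\sqcup\{*\}}\subset\Mb_{0,S}.
\eqno(3.1)
$$
Its conormal bundle is the tensor product of the two cotangent lines at $*$ ([Kn]).

\smallskip

For a finite set $T$ with $|T|\ge 4$, let $\PP_T$ be the projective space of tuples $(x_s)_{s\in T}$, not all equal, modulo common translations and scalings. Let $\PP^\circ_T$ be the open subset where at most one pair of coordinates coincide. Placing an extra labeled point at infinity, and contracting all components not containing it, one gets a morphism
$$
\kappa:\ \Mb_{0,T\sqcup\{\infty\}}\to\PP_T .
$$
It is an isomorphism over $\PP_T^\circ$, and $\kappa^*\cO(1)$ is the cotangent line at $\infty$. For $J\subset T$ it maps $D_J$ into the linear subspace where all $x_s$, $s\in J$, are equal. See [Kap], and [Has], sec.~4 and 6, for the construction over $\ZZ$.

\medskip

{\bf 3.2. Curves defined by line arrangements.} Write $S=T\sqcup\{\infty\}$. An {\it arrangement} over a field consists of a projective plane, a point $O$, and pairwise distinct lines labeled by $T$. The lines must avoid $O$ and must not all be concurrent. A {\it vertex} is a point lying on at least two lines. In a family of arrangements we require that the lines through each vertex continue to have a common section.

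\smallskip

Blow up $O$ and all vertices, and project from $O$. The proper transforms of the lines and the exceptional curve over $O$ are disjoint sections of a family of stable curves. We get a map
$$
\gamma:\ G\to\Mb_{0,S},
$$
where $G\cong\PP^1$ parametrizes the lines through $O$. The construction works in families.

\smallskip

Let $J$ be the set of all lines through a vertex $P$. Then $\gamma$ meets $D_J$ only at the point $OP$ of $G$. It does so transversally, because the blown up surface is smooth. The first coordinate of this point in (3.1) is the pencil of lines through $P$, marked by $J$ and by $*=OP$.

\medskip

{\bf 3.2.1. Proposition.} {\it Over Artin local rings, this construction is an equivalence between deformations of the arrangement and deformations of the stable map $\gamma$.}

\smallskip

{\bf Proof.} Let $\gamma_A$ be a deformation over $A$, and identify its source with $\PP^1_A$. The map $\kappa\circ\gamma_A$ has degree one. So it is given by linear forms $x_s(u,v)$ over $A$, unique up to a common factor and the addition of a common linear form.

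These are precisely the data of lines $z=x_s(u,v)$ in a plane with $O=(0:0:1)$, up to a unique isomorphism inducing the identity on $\PP^1_A$.

For $J$ as above, $\gamma_A^{-1}(D_J)$ is a relative divisor of degree one, hence a section. By 3.1, all $x_s$ with $s\in J$ agree along it. Thus our lines form a deformation of the arrangement.

The map associated with this deformation has the same composition with $\kappa$ as $\gamma_A$. The two maps therefore agree on a schematically dense open set, and so coincide. This gives the inverse construction.

\medskip

{\bf 3.3. Bridges.} A {\it bridge of genus $h$} is a smooth connected curve $F$ of genus $h$, with two distinct points $p,q$ and a map $b:F\to\PP^\circ_{S\setminus J}$ of degree $2h+3$. We assume $|S\setminus J|\ge 4$, and regard $\PP^\circ_{S\setminus J}$ as an open subset of the second factor of (3.1), with $*$ in the role of $\infty$.

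\smallskip

A bridge and a point of the first factor together define a map $F\to D_J$, constant along that factor. By 3.1,
$$
\deg\,\cO(D_J)|_F=-(2h+3)\le -3 .
\eqno(3.2)
$$

{\bf 3.3.1. Lemma.} {\it Evaluation at $p,q$ is a smooth surjective morphism from the stack of bridges of genus $h$ to $(\PP^\circ_{S\setminus J})^2$.}

\smallskip

{\bf Proof.} The bundle $b^*\cO(1)(-p-q)$ has degree $2h+1$. The Euler sequence then gives $H^1(b^*\mathcal{T}(-p-q))=0$, whence smoothness.

For surjectivity, fix $(F,p,q)$ and a line bundle of degree $2h+3$ over an algebraically closed field. Consider tuples of its sections with prescribed values at $p$ and $q$. Their value at any third point can be arbitrary. The affine cone over the complement of $\PP^\circ_{S\setminus J}$ has codimension $\ge 2$, so a general tuple avoids it on the whole curve.

\medskip

{\bf 3.4. Proposition.} {\it Let $f:C\to\Mb_{0,S}$ be a stable map over a field $k$. Let $F$ be a smooth component meeting the rest of $C$ in exactly two $k$--points $p,q$. Suppose that $f(F)\subset D_J$, that $\deg\cO(D_J)|_F\le -3$, and that the other branches at $p,q$ meet $D_J$ transversally there.

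Then in any deformation over an Artin local ring $A$, the nodes $p,q$ are not smoothed, and the resulting subcurve $F_A$ maps into $D_J$.}

\smallskip

{\bf Proof.} We use induction on the length of $A$. Let $\mathfrak{a}\ne 0$ be an ideal annihilated by the maximal ideal, and assume the statement over $A/\mathfrak{a}$. Let $\sigma$ be the pull--back of the canonical section of $\cO(D_J)$.

On the open subset $F^\circ=F\setminus\{p,q\}$ of $C_A$, the section $\sigma$ vanishes modulo $\mathfrak{a}$. Hence
$$
\sigma|_{F^\circ}\in\mathfrak{a}\otimes_kH^0(F^\circ,\cO(D_J)|_F).
$$

The complete local ring at $p$ is $A[[x,y]]/(xy-\zeta)$, where $\zeta\in\mathfrak{a}$ and $x$ is a coordinate on $F$. By the inductive assumption and transversality, $\sigma=uy+v$, where $u$ is a unit and $v$ has coefficients in $\mathfrak{a}$. Substituting $y=\zeta/x$, we see that $\sigma|_{F^\circ}$ has at most a simple pole at $p$, with polar part $u(0)\zeta/x$. The same holds at $q$.

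But $\cO(D_J)|_F(p+q)$ has negative degree. So $\sigma|_{F^\circ}=0$, and both smoothing parameters vanish. Since $F^\circ$ is schematically dense in $F_A$, the section $\sigma$ vanishes on $F_A$.

\bigskip

\centerline{\bf 4. Universality for a fixed target}

\medskip

In this section we fix $m\ge 0$ and a closed subscheme $Z\subset\mathbf{A}^m_{\ZZ}$. We first rewrite its equations as a sequence of operations on a configuration of fixed size. Then we realize each operation by a curve.

\medskip

{\bf 4.1. Preparation: programs.} Put
$$
R:=R_0\sqcup R_1\sqcup\dots\sqcup R_{m+7},\qquad |R_0|=5,\quad |R_b|=4\ \text{ for } b\ge1 .
$$
Thus $|R|=4m+33$. The sets $R_b$ are ordered and are called {\it registers}.

The cross--ratio of an ordered quadruple is normalized by $\mathrm{cr}(\infty,0,1,x)=x$. It identifies $M_{0,4}$ with $\mathbf{A}^1\setminus\{0,1\}$.

\smallskip

An {\it instruction} is a subscheme of $M_{0,R}\times M_{0,R}$ of one of two kinds.

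\smallskip

(a) {\it Reset of $R_b$}, for $b\ge 0$. The two configurations have the same image in $M_{0,R\setminus R_b}$.

(b) {\it Test of $(\iota,b)$}, where $\iota$ is an ordered quadruple of distinct elements of $R_0$, and $b\ge 1$. The two configurations coincide, and the cross--ratios of $\iota$ and of $R_b$ are equal.

\smallskip

A {\it program} is a sequence of instructions $\mathsf{I}_1,\dots,\mathsf{I}_N$. Its scheme of {\it runs} is
$$
\mathcal{R}:=\mathsf{I}_1\times_{M_{0,R}}\mathsf{I}_2\times_{M_{0,R}}\dots\times_{M_{0,R}}\mathsf{I}_N .
$$

Consecutive configurations in a run share at least three points. So they all lie canonically on one projective line. A run is therefore a collection of {\it blocks} of points on this line: one initial block for each register, and one new block for each reset. Points present at the same time must be distinct, and the tests must hold.

\smallskip

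Let $\mathcal{R}_0$ be the closed subscheme defined by the tests in the product of the spaces $M_{0,4}$ and $M_{0,5}$ of the individual blocks. If there are $B$ blocks, then $\mathcal{R}$ is open in $\mathcal{R}_0\times PGL_2^{B-1}$, and it is dense in each fiber over $\mathcal{R}_0$.

\medskip

{\bf 4.2. Proposition.} {\it There is a program with $N\ge 2$ and a smooth surjective morphism $\mathcal{R}_0\to Z$.}

\smallskip

{\bf Proof.} {\it (i) Elementary equations.} Substitute $x_i=y_i-y_0$ into the equations of $Z$. Write each resulting nonzero polynomial $F(y_0,\dots,y_m)$ as a sum of monomials with coefficients $\pm1$, repetitions allowed. Introduce two more unknowns $\mu,\nu$. All unknowns, including those below, take values in $\mathbf{A}^1\setminus\{0,1\}$.

For each $F$ we start with the partial sum $s=\nu$ and treat the monomials in turn. Given a monomial $y^\alpha$, compute $u=\mu y^\alpha$ by multiplying $\mu$ by one variable at a time, with a new unknown for each product. Then pass to the next partial sum $s'$, using two new unknowns $p,q$:
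$$
ps=u,\quad p+q=1,\quad qs=s'\qquad\text{for } s'=s-u,
$$
$$
ps'=u,\quad p+q=1,\quad qs'=s\qquad\text{for } s'=s+u .
$$
For the last partial sum we use the unknown $\nu$ itself. This imposes $\mu F=0$, that is, $F=0$.

All auxiliary unknowns are determined by $y_0,\dots,y_m,\mu,\nu$. Hence the solution scheme $Z'$ is open in $Z\times\mathbf{A}^3$, where $\mathbf{A}^3$ has coordinates $y_0,\mu,\nu$.

Moreover, $Z'$ contains the generic point of each fiber over $Z$. At such a point the $y_i$, the products $u$ and the partial sums are non--constant, so they differ from $0$ and $1$. The numbers $p,q$ are nonzero and add up to $1$, so they also differ from $0$ and $1$. Thus $Z'\to Z$ is smooth and surjective.

\smallskip

{\it (ii) The program.} We store an unknown as the cross--ratio of a register $R_b$, $b\ge 1$. Reserve $m+3$ registers permanently for $y_0,\dots,y_m,\mu,\nu$.

Read the elementary equations in the order above. At any moment at most four auxiliary unknowns have appeared and are still needed. When a new unknown appears, we can therefore reset one of the four remaining registers and assign it to this unknown.

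To impose an equation, reset $R_0$ and write its new block as $(\infty,0,1,x,y)$. Among its cross--ratios are $x$, $y$, $y/x$ and $1-x$.

For an equation $zz'=z''$, apply the tests $x=z$, $y/x=z'$, $y=z''$. They determine the block and impose exactly this equation.

For an equation $z+z'=1$, apply the tests $x=z$, $1-x=z'$. They impose this equation and leave $y$ free outside $\{0,1,x\}$.

Finally, append two resets. Blocks that are never tested contribute smooth factors with non--empty geometric fibers. Hence $\mathcal{R}_0\to Z'$ is smooth and surjective.

\medskip

{\bf 4.3. Preparation: gates.} Assume that
$$
|S|\ge 2|R|+3=8m+69 .
$$
Write $S=T\sqcup\{\infty\}$, and choose in $T$ two disjoint copies $I,I'$ of $R$. In an arrangement, denote the lines with these labels by $\ell_i$ and $\ell'_i$, $i\in R$. Denote two of the remaining lines by $L,L'$.

\smallskip

A {\it gate} for an instruction $\mathsf{I}$, with input $I$ and output $I'$, is an arrangement with the following properties.

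\smallskip

(a) All $\ell_i$ pass through a point $P$, and all $\ell'_i$ pass through a point $P'\ne P$.

(b) The lines $\ell_i,\ell'_i,L$ are concurrent for each $i\in R$, except for $i\in R_b$ when $\mathsf{I}$ resets $R_b$.

(c) If $\mathsf{I}$ tests $(\iota,b)$, then $\ell_i,\ell'_j,L'$ are concurrent for the four pairs $(i,j)$ of corresponding elements of $\iota$ and $R_b$.

(d) No other three lines are concurrent. The only vertices on the lines $OP$, $OP'$ and $PP'$ are, respectively, $P$; $P'$; and $P,P'$.

\smallskip

Let $\mathcal{G}(\mathsf{I})$ be the moduli space of gates. By 3.2, the pencils at $P$ and $P'$ define two morphisms $\mathcal{G}(\mathsf{I})\to M_{0,R\sqcup\{*\}}$. By (d), the curve $\gamma$ meets $D_I$ and $D_{I'}$ in the products of the open moduli spaces in (3.1).

\smallskip

For the program of 4.2, put $I_j:=I$ for even $j$, and $I_j:=I'$ for odd $j$. The $j$--th gate will have input $I_{j-1}$ and output $I_j$. Put
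$$
\mathcal{G}:=\mathcal{G}(\mathsf{I}_1)\times_{M_{0,R\sqcup\{*\}}}\dots\times_{M_{0,R\sqcup\{*\}}}\mathcal{G}(\mathsf{I}_N).
$$

{\bf 4.4. Proposition.} {\it Forgetting the points $*$ defines a smooth morphism $\mathcal{G}\to\mathcal{R}$. The composition $\mathcal{G}\to\mathcal{R}_0$ is surjective.}

\smallskip

{\bf 4.4.1. Proof: smoothness.} Take $PP'$ as the line at infinity. A gate then has affine coordinates in which
$$
\ell_i=\{x=a_i\},\quad \ell'_i=\{y=a'_i\},\quad L=\{x=y\},\quad O=(a_*,a'_*).
$$
They are unique up to one affine transformation applied to both $x$ and $y$. Condition (b) says that $a_i=a'_i$ outside the reset register. So these data amount to two configurations on one projective line, agreeing outside the reset register, together with three more points $a_*,a'_*,\infty$.

For a reset, the remaining lines are free.

For a test, $L'$ is the graph of an affine map $\varphi$ carrying the quadruple $\iota$ to the block $R_b$. A projective map with this property exists exactly when the test holds, and it is then unique. It is affine exactly when it fixes $\infty$. By (d), $L'$ is not parallel to $L$, which means that this fixed point is simple. So the choice of $\infty$ is \'etale. The lines not yet mentioned are again free.

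The conditions in (d) are open. Thus $\mathcal{G}(\mathsf{I})$ is a scheme, smooth over the inverse image of $\mathsf{I}$ in $(M_{0,R\sqcup\{*\}})^2$. Taking fiber products, we obtain the first assertion.

\smallskip

{\bf 4.4.2. Proof: surjectivity.} Fix a geometric point of $\mathcal{R}_0$. Place its blocks on the line by general elements of $PGL_2$. Then points of different blocks are distinct, so there are no unwanted concurrences of $\ell_i,\ell'_j,L$.

Consider a test, and fix all blocks except the one in $R_b$. Then $\varphi$ is a general element of $PGL_2$, and this block is $\varphi(\iota)$. In particular, $\varphi$ has two distinct fixed points. We claim that $\varphi(a_i)=a_j$ only for the four prescribed pairs.

If $j\in R_b$, this is clear, because $R_b$ has just four elements. If $j\notin R_b$, then $a_j$ does not depend on $\varphi$. On the other hand, $\varphi(a_i)$ has the form $\varphi(a)$ or $\varphi^2(a)$ with $a$ independent of $\varphi$, so it is a non--constant function of $\varphi$. The claim follows.

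The case $i=j$ shows that neither fixed point is marked. Take one of them as $\infty$. The other gives the vertex $L\cap L'$, which therefore lies on no $\ell_i$ or $\ell'_i$.

We have imposed finitely many dense open conditions on the positions of the blocks, so they can be met simultaneously. Finally, choose in general position the points $\infty$ for the resets, then the free lines, and then the points $*$. All conditions (d) now hold.

\medskip

{\bf 4.5. Assembling the stable map.} Fix a genus $g$.

\smallskip

{\bf 4.5.1. Step I: the parameter space.} A point of $\mathcal{G}$ gives maps $\gamma_j:G_j\to\Mb_{0,S}$, $1\le j\le N$. For $j<N$, each of $\gamma_j$ and $\gamma_{j+1}$ meets $D_{I_j}$ in one point. By the definition of $\mathcal{G}$, these two points have the same first coordinate in (3.1).

Let $\mathcal{Y}$ be the stack parametrizing a point of $\mathcal{G}$ together with bridges $F_1,\dots,F_{N-1}$ that join the respective second coordinates. We take $F_1$ of genus $g$, and the others of genus zero. By 3.3.1, 4.4 and 4.2, the morphisms
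$$
\mathcal{Y}\to\mathcal{G}\to\mathcal{R}_0\to Z
\eqno(4.1)
$$
are smooth and surjective.

\smallskip

{\bf 4.5.2. Step II: gluing.} Map $F_j$ to $D_{I_j}$ as in 3.3, and glue the chain
$$
G_1\cup F_1\cup G_2\cup\dots\cup F_{N-1}\cup G_N .
$$
It has arithmetic genus $g$, and no component is contracted. We obtain a morphism
$$
\Phi:\ \mathcal{Y}\to\coprod_\beta\Mb_{g,\emptyset}(\Mb_{0,S},\beta).
\eqno(4.2)
$$

{\bf 4.5.3. Step III: $\Phi$ is \'etale.} Consider a deformation of such a stable map over an Artin local ring $A$. By (3.2) and the transversality noted in 3.2, Proposition 3.4 applies to each $F_j$. Hence no node is smoothed, and each $F_{j,A}$ maps into $D_{I_j}$.

The projection of $F_{j,A}$ to the first factor of (3.1) is constant on the closed fiber. So it lands in an affine open set, and it is constant because $H^0(F_{j,A},\cO)=A$. The second projection is a bridge over $A$.

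By 3.2.1, each map $G_{j,A}\to\Mb_{0,S}$ comes from a unique deformation of the gate. Each of its attaching sections maps into the respective boundary divisor. It is therefore the unique section along which $G_{j,A}$ meets that divisor. It follows that the output of one gate equals the input of the next over $A$.

We have recovered canonically an $A$--point of $\mathcal{Y}$, and this operation is inverse to gluing. Thus $\Phi$ induces equivalences of the groupoids of infinitesimal deformations, so it is \'etale.

\medskip

Labeled points placed on the smooth locus of the source only add smooth parameters. Combining (4.1) and (4.2), we arrive at our second theorem.

\medskip

{\bf 4.6. Theorem.} {\it Let $m,g\ge 0$, let $\Sigma$ be a finite set, and let $|S|\ge 8m+69$. For every closed subscheme $Z\subset\mathbf{A}^m_{\ZZ}$ and every point $z\in Z$, there is a class $\beta$ such that the singularity type of $(Z,z)$ occurs on the stack $\Mb_{g,\Sigma}(\Mb_{0,S},\beta)$ over $\ZZ$.}

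\bigskip

\centerline{\bf 5. Examples and remarks}

\medskip

{\bf 5.1. Small values of $m$.} Take $m=0$ and $Z=\mathrm{Spec}\,\ZZ/p^a$. By (4.1) and (4.2), some space of genus zero stable maps to $\Mb_{0,69}$ has a non--empty open substack that is smooth over $\ZZ/p^a$. So for every prime $p$ and every $a\ge 1$, this one variety receives a stable map over $\overline{\mathbf{F}}_p$ that lifts to the Witt vectors of length $a$, but not to those of length $a+1$.

\smallskip

Similarly, every plane curve singularity defined over $\ZZ$ occurs for the target $\Mb_{0,85}$. Every singularity of a surface in $\mathbf{A}^3$ defined over $\ZZ$ occurs for $\Mb_{0,93}$.

\medskip

{\bf 5.2. The order of growth.} Let $n(m)$ be the least $n$ such that all singularities in $m$ variables occur for genus zero stable maps to $\Mb_{0,n}$. Applying (2.4) to the singularity (0.1) in characteristic zero, and using Theorem 4.6, we get
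$$
\frac{m+1}{3}\le n(m)\le 8m+69 .
$$
We have not tried to optimize the constants.

\smallskip

The embedding dimension cannot be replaced here by the dimension. By (1.2) and (2.4), the cone over the rational normal curve of degree $\mu$ can occur in genus zero only if $\mu\le 3\dim X+15$.

\medskip

{\bf 5.3. Smooth sources.} If $S$ is allowed to grow with the equations, irreducible rational sources suffice. Indeed, by Mn\"ev's theorem in the form of [LeVa], every singularity type over $\ZZ$ occurs on an incidence scheme of distinct points and distinct lines in the plane. Here all incidences and non--incidences are prescribed, and any two of the lines meet in one of the points.

\smallskip

Forgetting the points that lie on at most one line does not change the singularity type. Neither does adding a general point $O$, or dividing by projectivities. So by Proposition 3.2.1, every type occurs at a map $\PP^1\to\Mb_{0,S}$ for some $S$.

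\medskip

{\bf 5.4. What is not proved here.} Theorem 4.6 uses reducible sources, and we do not know whether a fixed target can achieve the same with smooth ones. Theorem 2.4 uses the scheme structure in an essential way, and gives no restriction on the singularities of the reduced stacks.

\bigskip

\centerline{\bf References}

\medskip

[AbO] D.~Abramovich, F.~Oort. {\it Stable maps and Hurwitz schemes in mixed characteristics.} Contemp. Math., 276 (2001), 89--100.

\smallskip

[Ar] M.~Artin. {\it On isolated rational singularities of surfaces.} Amer. J. Math., 88 (1966), 129--136.

\smallskip

[CT] A.-M.~Castravet, J.~Tevelev. {\it Rigid curves on $\Mb_{0,n}$ and arithmetic breaks.} Contemp. Math., 564 (2012), 19--67.

\smallskip

[Fe] F.~Ferrari. {\it Planar diagrams and Calabi--Yau spaces.} Adv. Theor. Math. Phys., 7 (2003), 619--665.

\smallskip

[FuPa] W.~Fulton, R.~Pandharipande. {\it Notes on stable maps and quantum cohomology.} Proc. Symp. Pure Math., 62, Part 2 (1997), 45--96.

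\smallskip

[Has] B.~Hassett. {\it Moduli spaces of weighted pointed stable curves.} Adv. Math., 173 (2003), 316--352.

\smallskip

[HuL] Y.~Hu, J.~Li. {\it Genus--one stable maps, local equations, and Vakil--Zinger's desingularization.} Math. Ann., 348 (2010), 929--963.

\smallskip

[Kap] M.~Kapranov. {\it Veronese curves and Grothendieck--Knudsen moduli space $\Mb_{0,n}$.} J. Algebraic Geom., 2 (1993), 239--262.

\smallskip

[Kat] S.~Katz. {\it Versal deformations and superpotentials for rational curves in smooth threefolds.} Contemp. Math., 312 (2002), 129--134.

\smallskip

[Kn] F.~Knudsen. {\it The projectivity of the moduli space of stable curves, II, III.} Math. Scand., 52 (1983), 161--212.

\smallskip

[LeVa] S.~H.~Lee, R.~Vakil. {\it Mn\"ev--Sturmfels universality for schemes.} Clay Math. Proc., 18 (2013), 457--468. arXiv:1202.3934

\smallskip

[MaSm] Yu.~Manin, M.~Smirnov. {\it Towards motivic quantum cohomology of $\Mb_{0,S}$.} Proc. Edinb. Math. Soc., 57 (2014), 201--230.

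\smallskip

[Mn] N.~Mn\"ev. {\it The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.} Lecture Notes in Math., 1346 (1988), 527--543.

\smallskip

[Va] R.~Vakil. {\it Murphy's law in algebraic geometry: badly--behaved deformation spaces.} Inv. Math., 164 (2006), 569--590. arXiv:math/0411469

\smallskip

[VaZ] R.~Vakil, A.~Zinger. {\it A desingularization of the main component of the moduli space of genus--one stable maps into $\PP^n$.} Geom. Topol., 12 (2008), 1--95.

\end{document}
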